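# A reflection proof of the law of the skew Brownian motion with drift, and exact simulation of SDEs with local time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact simulation method of Étoré and Martinez for one-dimensional SDEs with a local time term rests on their formula for the transition density of the skew Brownian motion with drift. We derive this formula from the equation itself, by one application of the ordinary reflection principle. The proof treats all signs of the parameters at once and also yields the Markov property. It uses no excursion theory, no generator and no inversion of a transform. We then recover the simulation algorithm under its original assumptions.

**Keywords:** Skew Brownian motion; Reflection principle; Local time; Exact simulation.

## 1. Introduction

### 1.1. Presentation

Diffusion across an interface leads to equations of the form

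$$dX_t=dW_t+\bar b(X_t)\,dt+\beta\,dL_t,\qquad X_0=x,\tag{1}$$

where $|\beta|<1$ and $L$ is the symmetric local time of $X$ at zero. Étoré and Martinez [6] showed how to simulate $X$ without discretization error, by adapting the rejection method of Beskos, Papaspiliopoulos and Roberts [3]. Their proposals are built from the skew Brownian motion (SBM) with drift, which is the solution of (1) when $\bar b$ is a constant $\mu$. The central result of [6] is the law of this process.

To state it, set $\operatorname{sgn}y=1$ for $y\ge0$ and $\operatorname{sgn}y=-1$ for $y<0$, and

$$g_t(z)=\frac{e^{-z^2/2t}}{\sqrt{2\pi t}},\qquad N^c(z)=\int_z^\infty g_1(u)\,du,$$

$$\gamma(t,r)=1-\beta\mu\sqrt{2\pi t}\;e^{(r+\beta\mu t)^2/2t}\,N^c\Big(\frac{r+\beta\mu t}{\sqrt t}\Big).$$

**Proposition 1** ([6, Proposition 2]). *Let $|\beta|<1$ and $\mu\in\mathbb R$. The SBM with drift $\mu$ is a Markov process. Its transition density is given, for $t>0$, $x,y\in\mathbb R$ and $r=|x|+|y|$, by*

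$$p^{\beta,\mu}(t,x,y)=e^{\mu(y-x)-\mu^2t/2}\Big[g_t(y-x)-g_t(r)+(1+\beta\operatorname{sgn}y)\,g_t(r)\,\gamma(t,r)\Big].\tag{2}$$

The first two terms cancel when $xy\le0$, so (2) contains the four cases listed in [6].

Several proofs are known. The one in [6] starts from the construction of the SBM by random signs attached to Brownian excursions. It combines this with the joint law of Brownian motion and its local time, the strong Markov property of the SBM, and Girsanov's theorem. Appuhamillage et al. [2] use a Feynman–Kac formula for an elastic SBM. Dereudre, Mazzonetto and Roelly [5] identify the generator and evaluate a contour integral of its Green function. Lejay, Lenôtre and Pichot [11] and Ahmadi and Zhou [1] compute the resolvent and invert a Laplace transform. Gairat and Shcherbakov [7] pass to the limit from random walks. Several of these methods also reach more general models.

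Our proof needs no description of the process other than its equation. Write the SBM with drift as $Y=x+V+\beta L$, where $V_t=W_t+\mu t$. It suffices to find the law of $(V_t,L_t)$. Fix $l>0$, and consider the process equal to

$$|Y|+l-L\ \text{ until }L\text{ reaches }l,\qquad\qquad x+V+\beta l\ \text{ afterwards.}$$

When $\mu=0$ this is an ordinary Brownian motion, and its first zero is the time at which $L$ reaches $l$. The reflection principle then gives $\mathbb P[L_t\ge l;\,V_t\in dw]$. The skew factor $1+\beta\operatorname{sgn}y$ comes from the chain rule, on differentiating in $l$.

The ingredients are classical. Reading local time through a Brownian passage time goes back to Lévy. Tanaka's formula for $|Y|$ is standard (see [10]), and the relation between the local time and the driving motion underlies the work of Burdzy and Chen [4]. We remove the drift as in [6]. The step we have not found in the literature is the joining of the two pieces above into one Brownian motion.

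### 1.2. Organisation of the paper

Section 2 lists the assumptions and the standard tools. Section 3 presents the algorithm of [6] and, for completeness, its short justification from [3, 6]. Section 4 contains the new proof of Proposition 1 and depends only on Section 2. Section 5 deduces the bounds that make the algorithm executable. Section 6 gives two by-products.

## 2. Setting of the problem

### 2.1. Assumptions

We fix an arbitrary horizon $T$, a filtration $(\mathcal F_t)$ satisfying the usual conditions, and an $(\mathcal F_t)$-Brownian motion $W$ with $W_0=0$. As in [6], we assume that

- $|\beta|<1$;
- $\bar b$ is bounded, is differentiable away from $0$, and has limits $\bar b(0+)$ and $\bar b(0-)$.

Equation (1) then has a unique strong solution [9]. Our arguments apply to any weak solution and do not use uniqueness.

### 2.2. Some recalls from stochastic calculus

Besides Girsanov's theorem for bounded drifts, we use three textbook facts; see [13, Chapters III, IV and VI].

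**The Itô–Tanaka formula.** Let $X$ solve (1). Its symmetric local time is

$$L_t=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{|X_s|\le\varepsilon}\,ds,$$

and is therefore unaffected by an equivalent change of probability. It is continuous and nondecreasing, and $dL$ is carried by the zero set of $X$. This set has Lebesgue measure zero.

Let $f$ be Lipschitz on $(-\infty,0)$ and on $(0,\infty)$, with primitive $F$. The symmetric Itô–Tanaka formula reads

$$\begin{aligned}F(X_t)=F(x)&+\int_0^tf(X_s)\big(dW_s+\bar b(X_s)\,ds\big)+\frac12\int_0^tf'(X_s)\,ds\\&+\Big(\frac{1+\beta}2f(0+)-\frac{1-\beta}2f(0-)\Big)L_t.\end{aligned}\tag{3}$$

The last coefficient is the sum of $\frac\beta2(f(0+)+f(0-))$, which comes from $dX$, and of half the jump of $f$.

**Lévy's characterization.** If $V$ is an $(\mathcal F_t)$-Brownian motion and $H$ is predictable with values $\pm1$, then $\int H\,dV$ is an $(\mathcal F_t)$-Brownian motion.

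**The reflection principle.** If $Z$ is a Brownian motion started at $a>0$, then

$$\mathbb P[Z\text{ vanishes somewhere in }[0,t];\ Z_t\in dz]=g_t(a+|z|)\,dz,\qquad z\in\mathbb R.\tag{4}$$

## 3. Exact simulation

### 3.1. Notations and further assumptions

For the algorithm we assume $\beta\neq0$, and set

$$\mu=\frac{1+\beta}{2\beta}\,\bar b(0+)-\frac{1-\beta}{2\beta}\,\bar b(0-),\qquad b=\bar b-\mu,\qquad B(y)=\int_0^yb(u)\,du.$$

Let $\phi=\frac12(b^2+b'+2\mu b)$ away from $0$, and $\phi(0)=0$. We assume, again as in [6], that $\phi$ is bounded. Then $b'$ is bounded, so $b$ is Lipschitz on each open half-line. Put $\tilde\phi=\phi-\inf\phi$, and let $K$ be an upper bound for $\tilde\phi$.

### 3.2. The algorithm (after Étoré and Martinez)

Fix a finite set $S\subset(0,T)$ of observation times, possibly empty.

---

**Exact simulation of a solution of (1)**

1. Draw $z$ from the density $h(y)\propto e^{B(y)}p^{\beta,\mu}(T,x,y)$.
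2. Draw the points $(t_i,u_i)$ of an independent Poisson process of unit intensity on $[0,T]\times[0,K]$.
3. At the times in $S\cup\{t_i\}$, draw the values of an SBM $Y$ with drift $\mu$, conditioned on $Y_0=x$ and $Y_T=z$.
4. If $\tilde\phi(Y_{t_i})\le u_i$ for every $i$, return these values and $z$. Otherwise start again.

---

**Proposition 2** ([6, Sections 3 and 5]). *The algorithm stops after a geometric number of rounds, with mean at most $e^{KT}$. It returns a skeleton of a path having the law of $X$. In particular, the values returned on $S\cup\{T\}$ have the law of $(X_s)_{s\in S\cup\{T\}}$. Steps 1 and 3 can be performed exactly, by rejection from Gaussian proposals.*

**Proof.** By Girsanov's theorem, $W'=W+\int_0^\cdot b(X_s)\,ds$ is a Brownian motion under the probability $\mathbb W$ defined by

$$\frac{d\mathbb P}{d\mathbb W}=\exp\Big\{\int_0^Tb(X_s)\,dW'_s-\frac12\int_0^Tb^2(X_s)\,ds\Big\}.$$

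Under $\mathbb W$, the process $X$ is an SBM with drift $\mu$. Apply (3) with $f=b$, noting that $dW+\bar b(X)\,ds=dW'+\mu\,ds$. The coefficient of $L$ vanishes by the choice of $\mu$, and we obtain

$$\frac{d\mathbb P}{d\mathbb W}=\exp\Big\{B(X_T)-B(x)-\int_0^T\phi(X_s)\,ds\Big\}.\tag{5}$$

Steps 1 and 3 reveal finitely many values of a path $\omega$, independent of the Poisson process, whose law is proportional to $e^{B(\omega_T)}\,\mathbb W[X\in d\omega]$. Step 4 accepts when no Poisson point lies below the graph of $\tilde\phi(\omega)$. Given $\omega$, this has probability

$$\exp\Big\{-\int_0^T\tilde\phi(\omega_s)\,ds\Big\}\ge e^{-KT}.$$

By (5), the accepted path has the law $\mathbb P[X\in d\omega]$. The integrability of $h$ and the assertion on Steps 1 and 3 are proved in Section 5. ∎

## 4. The law of the SBM with drift

In this section $|\beta|<1$ and $\mu,x\in\mathbb R$ are arbitrary, and

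$$Y_s=x+V_s+\beta L_s,\qquad V_s=W_s+\mu s,\tag{6}$$

where $L$ is the symmetric local time of $Y$ at zero. Taking $f=\operatorname{sgn}$ in (3) gives

$$|Y_s|=|x|+\int_0^s\operatorname{sgn}(Y_u)\,dV_u+L_s.\tag{7}$$

### 4.1. The local time and the driving motion

For $w\in\mathbb R$ and $l\ge0$, set

$$\rho_w(l)=|x|+l+|x+w+\beta l|.$$

**Lemma 1.** *For all $t>0$ and $l>0$,*

$$\mathbb P[L_t\ge l;\ V_t\in dw]=e^{\mu w-\mu^2t/2}\,g_t\big(\rho_w(l)\big)\,dw.\tag{8}$$

**Proof.** Define $\mathbb Q$ by $d\mathbb P/d\mathbb Q=e^{\mu V_t-\mu^2t/2}$. Under $\mathbb Q$, the process $V$ is a Brownian motion on $[0,t]$. Let $\tau=\inf\{s:L_s\ge l\}$, with $\inf\emptyset=\infty$, and

$$Z_s=|x|+l+\int_0^s\big(\operatorname{sgn}(Y_u)\mathbf 1_{u\le\tau}+\mathbf 1_{u>\tau}\big)\,dV_u,\qquad s\le t.$$

By Lévy's characterization, $Z$ is a $\mathbb Q$-Brownian motion started at $|x|+l$.

For $s\le\tau$, (7) gives $Z_s=|Y_s|+l-L_s$. Hence $Z_s>0$ for $s<\tau$.

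Suppose $\tau\le t$. Then $L_\tau=l$. Also $Y_\tau=0$, since otherwise $L$ would be constant just before $\tau$. Thus $Z_\tau=0$, and (6) gives $V_\tau=-x-\beta l$. It follows that $Z_t=V_t-V_\tau=x+V_t+\beta l$.

So $\{L_t\ge l\}$ is the event that $Z$ vanishes somewhere in $[0,t]$, and on this event $Z_t=x+V_t+\beta l$. By (4),

$$\mathbb Q[L_t\ge l;\ V_t\in dw]=g_t\big(|x|+l+|x+w+\beta l|\big)\,dw.$$

Multiplying by $e^{\mu w-\mu^2t/2}$ gives (8). ∎

### 4.2. The transition density

**Proof of Proposition 1.**

*Step 1: differentiation in $l$.* The function $\rho_w$ is continuous and piecewise affine, and tends to $+\infty$. Its slope is $1+\beta\operatorname{sgn}(x+w+\beta l)>0$. So $g_t(\rho_w(l))$ is the integral over $[l,\infty)$ of minus its derivative. By (8), on $\{l>0\}$ the pair $(V_t,L_t)$ therefore has density

$$-e^{\mu w-\mu^2t/2}\,\big(1+\beta\operatorname{sgn}(x+w+\beta l)\big)\,g_t'\big(\rho_w(l)\big).$$

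Letting $l\downarrow0$ in (8) and subtracting from the law of $V_t$ gives the remaining mass:

$$\mathbb P[L_t=0;\ V_t\in dw]=e^{\mu w-\mu^2t/2}\big[g_t(w)-g_t(\rho_w(0))\big]\,dw.$$

Now put $y=x+w+\beta l$, as in (6). For fixed $l$ this is a translation, and $\rho_w(l)=r+l$ with $r=|x|+|y|$. Hence, on $\mathbb R\times[0,\infty)$,

$$\begin{aligned}\mathbb P[Y_t\in dy;\ L_t\in dl]=e^{\mu(y-x)-\mu^2t/2}\Big\{&\big[g_t(y-x)-g_t(r)\big]\,\delta_0(dl)\\&-(1+\beta\operatorname{sgn}y)\,e^{-\beta\mu l}g_t'(r+l)\,dl\Big\}\,dy.\end{aligned}\tag{9}$$

*Step 2: integration in $l$.* Put $c=\beta\mu$. Integrating by parts, and using $e^{-cl}g_t(r+l)=e^{cr+c^2t/2}g_t(r+l+ct)$, we get

$$-\int_0^\infty e^{-cl}g_t'(r+l)\,dl=g_t(r)-c\,e^{cr+c^2t/2}N^c\Big(\frac{r+ct}{\sqrt t}\Big)=g_t(r)\,\gamma(t,r).\tag{10}$$

By (9) and (10), $Y_t$ has density (2).

*Step 3: the Markov property.* Fix $s\ge0$. The processes $Y_{s+\cdot}$, $V_{s+\cdot}-V_s$ and $L_{s+\cdot}-L_s$ satisfy (6) and (7) in the filtration $(\mathcal F_{s+u})_{u\ge0}$, with $Y_s$ in place of $x$. Apply the proof of Lemma 1 to them. The corresponding $\mathbb Q$ agrees with $\mathbb P$ on $\mathcal F_s$. Under $\mathbb Q$, both $V_{s+\cdot}-V_s$ and $Z-Z_0$ are Brownian motions of the shifted filtration, so each is independent of $\mathcal F_s$.

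Thus, conditionally on $\mathcal F_s$, the increment of $V$ keeps its Gaussian law, and (8) holds for the increments with $x=Y_s$. Almost surely this is true for all rational $l>0$, hence for all $l>0$ by left continuity. Steps 1 and 2, applied to this conditional law, give

$$\mathbb P[Y_{s+t}\in dy\mid\mathcal F_s]=p^{\beta,\mu}(t,Y_s,y)\,dy.\qquad∎$$

**Remark 1.** For $\mu=0$, formula (9) is the joint law of the SBM and its local time [6, Proposition 1], which is therefore also reproved. In [6] that law comes first, and the law involving the driving motion is deduced from it. We go in the opposite direction.

## 5. Exact simulation of the bridges and of the endpoint

Let $p^{0,\mu}(t,x,y)=g_t(y-x-\mu t)$, and set

$$v(t,x,y)=\frac{p^{\beta,\mu}(t,x,y)}{p^{0,\mu}(t,x,y)},\qquad C(t,x)=(1+|\beta|)\max\{1,\gamma(t,|x|)\}.$$

The next lemma gives the bounds of [6, Lemma 5], with the same constants.

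**Lemma 2.** *For all $t>0$ and $x,y\in\mathbb R$,*

$$0<v(t,x,y)\le\min\{C(t,x),C(t,y)\}.$$

**Proof.** The substitution $(r+l)^2=r^2+2tu$ in (10) gives

$$\gamma(t,r)=\int_0^\infty\exp\Big\{-\beta\mu\big(\sqrt{r^2+2tu}-r\big)\Big\}\,e^{-u}\,du.$$

The quantity $\sqrt{r^2+2tu}-r$ is nonnegative and nonincreasing in $r\ge0$. So $\gamma$ is positive, is at most $1$ if $\beta\mu\ge0$, and is nonincreasing in $r$ if $\beta\mu<0$.

Let $r=|x|+|y|$ and $\theta=g_t(r)/g_t(y-x)\in(0,1]$. Formula (2) says that

$$v(t,x,y)=(1-\theta)\cdot1+\theta\cdot(1+\beta\operatorname{sgn}y)\,\gamma(t,r).$$

This is a convex combination of two positive numbers, each bounded by both $C(t,x)$ and $C(t,y)$. ∎

**The bridges (Step 3 of the algorithm).** Let $0<t<T$. By the Markov property, the density of $Y_t$ given $Y_0=a$ and $Y_T=z$ is proportional to $p^{\beta,\mu}(t,a,y)\,p^{\beta,\mu}(T-t,y,z)$. As a function of $y$, this is proportional to

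$$g_t(y-a)\,g_{T-t}(z-y)\;v(t,a,y)\,v(T-t,y,z).$$

We therefore propose $y$ from the Brownian bridge law $\mathcal N\big(a+\frac tT(z-a),\frac{t(T-t)}T\big)$, and accept it with probability

$$\frac{v(t,a,y)}{C(t,a)}\cdot\frac{v(T-t,y,z)}{C(T-t,z)}.$$

By Lemma 2 this number lies in $(0,1]$, so the procedure stops almost surely and is exact. Several times are handled in increasing order, restarting the bridge from the last value drawn.

**The endpoint (Step 1 of the algorithm).** Let $M=\sup|\bar b|$. Since $b+\mu=\bar b$,

$$h(y)\propto\exp\Big\{\int_x^y\bar b(u)\,du\Big\}\,v(T,x,y)\,g_T(y-x).$$

The right side is at most $C(T,x)\,e^{M|y-x|}g_T(y-x)$, so it is integrable. Propose $y$ from $\mathcal N(x\pm MT,T)$, with a fair random sign. This proposal has density proportional to $\cosh(M(y-x))\,g_T(y-x)$. Accept it with probability

$$\frac{v(T,x,y)}{C(T,x)}\cdot\frac{\exp\{\int_x^y\bar b(u)\,du\}}{2\cosh(M(y-x))}\in(0,1].$$

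The accepted value has density $h$. This completes the proof of Proposition 2.

## 6. Discussion and concluding remarks

### 6.1. Sampling the SBM with drift without rejection

The tail (8) can be inverted explicitly. This gives the position, the local time and the driving noise together. Write $x^\pm=\max(\pm x,0)$.

**Proposition 3.** *Let $G\sim\mathcal N(\mu t,t)$, and let $E$ be an independent exponential variable of mean $1$. Put $R=\sqrt{G^2+2tE}$ and*

$$\Lambda=\Big(\min\Big\{\frac{R-G-2x^+}{1+\beta},\ \frac{R+G-2x^-}{1-\beta}\Big\}\Big)^+.$$

*Then $(x+G+\beta\Lambda,\ \Lambda,\ G)$ has the law of $(Y_t,L_t,V_t)$.*

**Proof.** We have

$$\rho_w(l)=\max\{2x^++w+(1+\beta)l,\ \ 2x^--w+(1-\beta)l\}\ge|w|.$$

Hence $\{\Lambda\ge l\}=\{R\ge\rho_G(l)\}$ for $l>0$. Given $G=w$, this event has probability $g_t(\rho_w(l))/g_t(w)$. Since $G$ has the density $e^{\mu w-\mu^2t/2}g_t(w)$ of $V_t$, Lemma 1 shows that $(\Lambda,G)$ has the law of $(L_t,V_t)$. We conclude by (6). ∎

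For $x\ge0$ and $\beta\uparrow1$, this becomes the classical exact step for reflected Brownian motion used by Lépingle [12].

### 6.2. Concluding remarks

The proof of Lemma 1 does not use the condition $|\beta|<1$. If $|\beta|>1$, then $\rho_w(2)<\rho_w(1)$ for all $w$ in a half-line $I$. By (8), the event $\{L_t\ge2,\,V_t\in I\}$ would then be more likely than $\{L_t\ge1,\,V_t\in I\}$, which is absurd. So the lemma also gives the theorem of Harrison and Shepp [8] that (6) has no solution when $|\beta|>1$.

The argument relies on the position being a function of the driving motion and of a single local time. It does not extend as it stands to several interfaces, for which we refer to [5].
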